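# Analytic Boundaries of the Strong Electroweak Phase Transition in the Flipped Two-Higgs-Doublet Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without a parameter scan, where the flipped Two-Higgs-Doublet Model (2HDM) at large $\tan\beta$ has a strong electroweak phase transition (EWPT), $\xi\equiv v_c/T_c\ge1$. An exact sum rule for the one-loop potential gives two closed-form conditions on the Higgs masses. The necessary condition holds for any choice of Debye masses, including the Arnold–Espinosa and Parwani prescriptions. The sufficient condition holds in a decoupling prescription, in which the Boltzmann-suppressed doublet is not resummed. We apply both to Scenario A ($m_{H^\pm}=m_H$) and Scenario B ($m_{H^\pm}=m_A$), with an $hb\bar b$ coupling between 0.9 and 1 times its Standard Model value. In every prescription a strong EWPT requires $m_A>m_H$, together with $m_{H^\pm}<800$ GeV in Scenario A and $m_A<1.9$ TeV in Scenario B. In the decoupling prescription Scenario A is excluded, while Scenario B extends to an endpoint between 1.45 and 1.55 TeV. Its $\xi=1$ boundary is located to within 6–12 GeV in $m_H$ at four benchmark masses, and the Higgs self-coupling is raised by more than 36%.

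## I. Introduction

The Standard Model (SM) with a 125 GeV Higgs boson [1] leaves the baryon asymmetry of the Universe unexplained. Electroweak baryogenesis [2] could account for it if the EWPT is first order with $\xi\gtrsim1$. The SM has only a crossover [3], so the scalar sector must be extended.

The 2HDM [4] is a simple extension of this kind. Loops of its heavy scalars can make the effective Higgs quartic coupling negative at small field values, which produces a barrier [5,6]. Numerical studies have linked a strong EWPT to the decay $A\to ZH$ [7], and to a raised vacuum energy and an enhanced Higgs self-coupling [8].

Du, Jiang and Su [9] recently scanned the flipped (Type-Y) model for $30\le\tan\beta\le42$ and masses up to 1 TeV, using Arnold–Espinosa (AE) resummation [10]. They found two clusters of strong transitions, Scenario A with $m_{H^\pm}\simeq m_H<m_A$ and Scenario B with $m_H<m_{H^\pm}\simeq m_A$. They proposed $A\to W^\pm H^\mp$ as a probe of the former.

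How far such regions extend is known only numerically. Kanemura and Tanaka [11] obtained upper mass limits of 1.6–2 TeV on slices with small $\tan\beta$, using Parwani resummation [12]. The global scan of Cho et al. [13] reaches about 1.6 TeV with Parwani resummation, but only about 0.8 TeV with AE resummation. These two studies evaluate the strength at nucleation and at percolation, respectively. A scan cannot show that an unpopulated region is empty, and here its outcome depends on the prescription by a factor of two.

In this work we replace the scan by inequalities. They prove the mass ordering seen in Ref. [9] and bound both scenarios in all these prescriptions at once. In the decoupling prescription they also establish strong transitions well above 1 TeV and bracket the endpoint to 100 GeV. We are not aware of earlier two-sided bounds of this kind. They are statements about the one-loop potential at leading order in $\cot\beta$, and they use no high- or low-temperature expansion.

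Section II describes the model and Section III the constraints. Section IV derives and applies the two conditions. Section V discusses LHC signatures, and Section VI concludes.

## II. Model Framework

The CP-conserving potential is

$$
\begin{aligned}
V={}&m_{11}^2|\Phi_1|^2+m_{22}^2|\Phi_2|^2-m_{12}^2(\Phi_1^\dagger\Phi_2+{\rm h.c.})+\tfrac12\lambda_1|\Phi_1|^4+\tfrac12\lambda_2|\Phi_2|^4\\
&+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\tfrac12\lambda_5\big[(\Phi_1^\dagger\Phi_2)^2+{\rm h.c.}\big].
\end{aligned}\tag{1}
$$

Down-type quarks couple to $\Phi_1$, the other charged fermions couple to $\Phi_2$, and $\tan\beta=v_2/v_1$.

At large $\tan\beta$, stationarity in $v_1$ gives $m_{12}^2=m_H^2\cot\beta$. The sign of $m_{12}^2$ can be reversed by $\Phi_1\to-\Phi_1$, $d_R\to-d_R$. Hence $T_c$ and $v_c$ receive corrections only at order $\cot^2\beta\lesssim10^{-3}$, which we drop.

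At this order $\lambda_2=m_h^2/v^2$, and the background is $\langle\Phi_2\rangle=(0,\phi/\sqrt2)^T$. With $x=\phi^2/v^2$ and $\mu^2\equiv m_{11}^2$, the heavy masses are

$$
m_i^2(x)=\mu^2+\Delta_i x,\qquad \Delta_{\pm}=\tfrac12\lambda_3v^2,\qquad \Delta_{H,A}=\tfrac12(\lambda_3+\lambda_4\pm\lambda_5)v^2 .\tag{2}
$$

The multiplicities are $n_H=n_A=1$ and $n_\pm=2$. A mass written without an argument is evaluated at $x=1$.

The parameter $\mu^2$ is measurable. The CP-even mass matrix has $\mathcal M_{11}^2=m_H^2$ and $\mathcal M_{12}^2=(2\Delta_H-m_H^2)\cot\beta$. Its light eigenvector therefore has $-\sin\alpha=\cot\beta\,(m_H^2-2\Delta_H)/(m_H^2-m_h^2)$. In terms of the normalized $hb\bar b$ coupling $\kappa_b=-\sin\alpha/\cos\beta\simeq1-\tan\beta\cos(\beta-\alpha)$, this reads

$$
\Delta_H=m_H^2-\mu^2=\tfrac12\left[(1-\kappa_b)m_H^2+\kappa_bm_h^2\right].\tag{3}
$$

This is a form of the delayed decoupling of Ref. [14]. Thus $m_H$, $m_A$, $m_{H^\pm}$ and $\kappa_b$ fix every quantity in Eq. (2).

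We use $v=246$, $m_h=125.09$, $m_t=172.5$, $m_W=80.4$ and $m_Z=91.2$ GeV. Squared masses are quoted in GeV$^2$.

## III. Parameter Space and Constraints

We impose the theoretical conditions stated in Ref. [9] and place no upper limit on the masses.

**Vacuum stability and perturbativity:** Boundedness from below requires $\Delta_i>-\frac12v^2\sqrt{\lambda_1\lambda_2}$. With $|\lambda_j|<4\pi$, we have

$$
\Delta_i>-5.5\times10^4,\qquad \Delta_\pm<2\pi v^2\simeq3.802\times10^5 .\tag{4}
$$

**Perturbative unitarity:** The condition $|{\rm Re}\,a_0|\le\frac12$ bounds the scattering eigenvalues by $8\pi$ [15]. The eigenvalues $\lambda_3+2\lambda_4\mp3\lambda_5$ give

$$
5\Delta_A-\Delta_H-2\Delta_\pm\le8\pi v^2,\qquad 5\Delta_H-\Delta_A-2\Delta_\pm\le8\pi v^2 .\tag{5}
$$

**Electroweak precision and flavor observables:** The $T$ parameter keeps $H^\pm$ close in mass to $H$ or $A$. We idealize this as $m_{H^\pm}=m_H$ (Scenario A) or $m_{H^\pm}=m_A$ (Scenario B). The decay $B\to X_s\gamma$ requires $m_{H^\pm}\ge580$ GeV [16]. A later evaluation gives 800 GeV [17].

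**Precision Higgs measurements:** As in Ref. [9] we take $\cos(\beta-\alpha)\ge0$. We represent the Higgs data by the window $0.9\le\kappa_b\le1$, and treat the wrong-sign value $\kappa_b=-1$ separately. In this window Eq. (3) gives $\mu^2>0$ and

$$
0<\Delta_H\le0.05\,m_H^2+0.45\,m_h^2,\qquad\text{that is,}\qquad \Delta_H\le\mu^2/19+7412 .\tag{6}
$$

All squared masses in Eq. (2) are then positive for $0\le x\le1$, and we follow the transition along $\Phi_2$. By a *strong EWPT* we mean degenerate minima at $\phi=0$ and $\phi=v_c\le v$, with $\xi\ge1$ and $T_c\ge30$ GeV.

## IV. Electroweak Phase Transition

### A. One-Loop Finite-Temperature Effective Potential

We use the Landau-gauge one-loop potential, with counterterms that preserve $v$ and $m_h$. The Goldstone logarithm in the counterterms is regulated by $m_h^2$ [18]. Define

$$
U=\frac{4V_{\rm eff}}{m_h^2v^2},\qquad t=\frac Tv,\qquad a_i=\frac{n_i\Delta_i^2}{N},\qquad N=8\pi^2m_h^2v^2=7.4766\times10^{10}\ {\rm GeV}^4 .
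$$

Here $\Delta_i=dm_i^2/dx$ for every field, and primes will denote $\partial/\partial x$. The light fields are listed in Table I.

**Table I.** Light fields in the loop.

| Field | $n_i$ | $m_i^2(x)$ | $a_i$ |
|---|---|---|---|
| top | 12 | $m_t^2x$ | 0.142113 |
| $W$ | 6 | $m_W^2x$ | 0.003353 |
| $Z$ | 3 | $m_Z^2x$ | 0.002776 |
| $h$ | 1 | $m_h^2(3x-1)/2$ | 0.007368 |
| $G$ | 3 | $m_h^2(x-1)/2$ | 0.002456 |

At tree level $U=\frac12(x-1)^2$. Differentiating the unresummed one-loop potential twice gives

$$
U''=1+\sum_{\rm bosons}a_i\ell_i-a_t\ell_t,\qquad 
\ell_i=\ln\frac{m_i^2(x)}{\bar m_i^2}\mp4\int_0^\infty\frac{dp}{E}\,\frac1{e^{E/T}\mp1}.\tag{7}
$$

The upper signs apply to bosons, $E^2=p^2+m_i^2(x)$, and $\bar m_i$ is the physical mass, with $\bar m_G=m_h$.

The equivalent Matsubara forms [19] are

$$
\ell_B=\ln\frac{(4\pi e^{-\gamma}T)^2}{\bar m^2}-\frac{2\pi T}{m}+S_B,\qquad 
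\ell_F=\ln\frac{(\pi e^{-\gamma}T)^2}{\bar m^2}+S_F ,\tag{8}
$$

where $m=m_i(x)$ and $S=4\pi T\sum_{\omega>0}[\omega^{-1}-(\omega^2+m^2)^{-1/2}]$. The sum runs over bosonic or fermionic frequencies, and the term $-2\pi T/m$ is the static mode. Each $S$ is increasing and concave in $m^2$ and vanishes at $m^2=0$, so

$$
S_B\le\frac{\zeta(3)m^2}{4\pi^2T^2},\qquad 0\le S_F\le\frac{7\zeta(3)m^2}{4\pi^2T^2}.\tag{9}
$$

For $h$ and $G$, $m^2$ can be as low as $-m_h^2/2$. With $y=m_h^2/(8\pi^2T^2)$ we then have $S_B\ge-\zeta(3)y(1-y)^{-3/2}$. For $T\ge30$ GeV this lowers $U''$ by less than 0.0038.

**Resummation:** By *any prescription* we mean that each bosonic Matsubara mode may receive its own field-independent Debye mass $\Pi\ge0$, and that the real part of the potential is taken. The static $h$ and $G$ modes may also be omitted. The AE and Parwani prescriptions are special cases.

A bosonic mode contributes $-\frac12T\Delta^2\int d^3p\,(2\pi)^{-3}\,\mathcal D^2$ to $V''_{\rm eff}$, where $\mathcal D=(\omega^2+p^2+m^2+\Pi)^{-1}$. Therefore, whenever $\omega^2+m^2>0$, **a Debye mass can only raise $U''$**. The same holds for the longitudinal $Z$–$\gamma$ system. There $\mathcal D$ is the $ZZ$ element of the inverse of a positive matrix, and it decreases when a positive matrix is added.

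In the *decoupling prescription*, only the static longitudinal gauge modes are resummed, with the SM Debye masses $\frac{11}6g^2T^2$ and $\frac{11}6g'^2T^2$. The static $h$ and $G$ modes are left out of the loop, as in the leading-order potential for a radiatively generated barrier [10,20]. The heavy doublet enters through its full, unresummed one-loop functions. This is the natural choice when $\mu\gg T$.

**Sum rule:** At $T_c$ we have $U(x_c)=U(0)$ and $U'(x_c)=0$, where $x_c=\xi^2t^2$. Integration by parts gives

$$
\langle U''\rangle=0,\qquad \langle f\rangle\equiv\frac2{x_c^2}\int_0^{x_c}x f(x)\,dx .\tag{10}
$$

Terms linear in $x$ drop out. These include the Higgs thermal mass, which differs greatly between prescriptions. We will use $\langle x\rangle=\frac23x_c$ and $\langle t/\sqrt x\rangle=4/(3\xi)$.

**Heavy fields:** Let $L$ be the tree-level plus light-field part of $U$. Before resummation,

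$$
U''=L''-F(x)-\sum_i a_i\Theta\!\left(\frac{m_i(x)}T\right),\qquad F(x)=\sum_ia_i\ln\frac{m_i^2}{\mu^2+\Delta_ix},\tag{11}
$$

with $\Theta(z)=4\sum_{k\ge1}K_0(kz)$. From here on, $\sum_i$ runs over $H$, $A$ and $H^\pm$. Our conditions involve four functions of the spectrum:

$$
\begin{aligned}
Q&=F(0)=\sum_ia_i\ln\frac{m_i^2}{\mu^2},&\qquad P&=\tfrac54F(\tfrac15),\\
K&=-F'(1)=\sum_ia_i\frac{\Delta_i}{m_i^2},& R&=\sum_i\frac{n_i\Delta_i^2}{\min(\mu^4,m_i^4)} .
\end{aligned}\tag{12}
$$

For either sign of the $\Delta_i$, $F$ is convex and $F(1)=0$. Hence $F(x)/(1-x)$ is non-increasing, and on $0\le x\le1$

$$
K(1-x)\le F(x)\le Q(1-x),\qquad F(x)\ge P(1-x)\ \ \text{if }x\le\tfrac15 .\tag{13}
$$

From $K_0(z)\le\sqrt{\pi/2z}\,e^{-z}$ we get $z^4\Theta(z)\le\sqrt{8\pi}\,z^{7/2}/(e^z-1)<12.6$, the maximum being at $z\simeq3.38$. Since $12.6\,v^4/N<0.62$,

$$
0\le\sum_ia_i\Theta\le0.62\,R\,t^4 .\tag{14}
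$$

The heavy contribution to $U'$ is $\int_x^1F+\sum_i(n_i\Delta_i/N)\int_{m_i^2(x)}^\infty\Theta(\sqrt s/T)\,ds$. If all $\Delta_i\ge0$, it follows that

$$
\tfrac12K(1-x)^2\le U'-L'\le\tfrac12Q+0.62\,t^4\sum_i\frac{n_i\Delta_i}{\mu^2}.\tag{15}
$$

**Light fields:** The tree term and the logarithms in Eq. (8) add up to

$$
B(t)=0.82645-0.12616\ln t^2 .
$$

The bosons contribute $+0.01595\ln t^2$ to this expression. By Eq. (9), the $S_F$ term in $L''$ lies between $-0.0149\,x/t^2$ and 0, and the $S_B$ terms average to less than $10^{-4}\xi^2$.

An unscreened static mode with $m^2=\Delta x$ contributes $-\Delta^{3/2}/(3\pi m_h^2v\,\xi)$ to $\langle L''\rangle$. The coefficient of $-1/\xi$ is 0.09912 for the transverse gauge modes and at most 0.04957 for the longitudinal ones.

For a static $h$ or $G$ mode, write the dressed squared mass as $\Delta(x-ux_c)$. For $0\le u\le1$, taking the real part multiplies the previous expression by $(1+2u)\sqrt{1-u}\le\sqrt2$. For other $u$ the factor is below 1. These modes therefore add at most 0.2212, and the total coefficient is below 0.370 in any prescription.

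In the decoupling prescription, the screened longitudinal modes lower $L''$ by at most

$$
\frac{2\pi}{N\sqrt{11/6}}\left(\frac{2m_W^4}{g}+\frac{m_Z^4}{g'}\right)<0.0203 .
$$

For this prescription and $30\ {\rm GeV}\le T\le v$, we thus have

$$
\langle L''\rangle\le B(t)-0.0991/\xi+10^{-4}\xi^2,\tag{16}
$$

$$
L''\ge B(t)-0.0241-0.0744\,t/\sqrt x-0.0149\,x/t^2 .\tag{17}
$$

We also need the slope at the origin. Where a field is massless, its thermal contribution to $V'_{\rm eff}$ is exactly $n\Delta T^2/24$ for a boson and $n\Delta T^2/48$ for a fermion. For $h$ and $G$ this occurs at $x=\frac13$ and $x=1$, and we integrate back to $x=0$. Adding the vacuum and ring terms gives

$$
\begin{aligned}
L'(0)={}&-1-a_t+a_W+a_Z+\tfrac23a_h-(\tfrac13a_h+a_G)\bar\ell\\
&+\frac{t^2}{m_h^2}\Big[m_t^2+m_W^2+\frac{m_Z^2+m_h^2}2-\sqrt{\tfrac{11}6}\,\frac{3gm_W^2+g'(m_Z^2-m_W^2)}{2\pi}\Big]\\
={}&-1.157-0.0049\ln t^2+2.897\,t^2+\epsilon,\qquad 0\le\epsilon\le0.003 .
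\end{aligned}\tag{18}
$$

Here $\bar\ell$ is the non-static part of $\ell_B$, averaged over $-m_h^2/2\le m^2\le0$. Integrating Eq. (17) then gives

$$
L'(x)\ge-1.157+2.897t^2+(0.802-0.126\ln t^2)\,x-0.149\,t\sqrt x-0.0075\,x^2/t^2 .\tag{19}
$$

### B. Results

**Necessary condition.** *A strong EWPT requires that, for some $0<x\le1$ and $t^2\le x$,*

$$
Q\left(1-\tfrac23x\right)+0.62\,R\,t^4+0.12616\ln x\ \ge\ C .\tag{20}
$$

*Here $C=0.442$ in any prescription, and $C=0.693$ in the decoupling prescription. In the latter case $t^2<\frac13$ as well, provided all $\Delta_i\ge0$.*

To show this, set $x=x_c$ and $s=1/\xi=t/\sqrt x$, so that $0.12\le s\le1$. By Eq. (7) the top term decreases with $T$. It is therefore bounded below by its value at $t^2=x$, where its $S_F$ part averages to at least $-0.0100$.

Our lower bound on the light bosons depends on $s$ through $0.0319\ln s-e\,s$. Here $e=0.370$ in general and $e=0.0992$ in the decoupling prescription. This function is concave, and comparing the endpoints shows that it is smallest at $s=1$. Therefore

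$$
\langle L''\rangle\ge0.82645-0.0100-e-d-0.12616\ln x ,
$$

with $d=0.0038$ in general and $d=0.0241$ in the decoupling prescription.

By Eqs. (13) and (14), the heavy fields lower $\langle U''\rangle$ by at most $Q(1-\frac23x)+0.62Rt^4$. Resumming them can only reduce this amount. The sum rule (10) now gives Eq. (20).

Finally, suppose $\frac13\le t^2\le x$ in the decoupling prescription. Equations (15) and (19) give $U'(x)\ge-0.192+0.630x>0$, which contradicts $U'(x_c)=0$. This completes the derivation.

Maximizing the left side of Eq. (20) gives Table II. In rows 1 and 2 the stationary points solve a quadratic equation, and the value at $x=1$ is lower than the one shown. In rows 3 and 4 the function rises up to $x=\frac13$ and falls afterwards.

**Table II.** Regions without a strong EWPT. In each row the maximum is below $C$.

| Row | Prescription | $Q\le$ | $R\le$ | Maximum of left side of (20) |
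|---|---|---|---|---|
| 1 | any | 0.71 | 0.32 | 0.437 at $x=0.402$ |
| 2 | decoupling | 1.02 | 0.32 | 0.689 at $x=0.212$ |
| 3 | decoupling, $\Delta_i\ge0$ | 0.97 | 1.1 | 0.692 at $x=1/3$ |
| 4 | decoupling, $\Delta_i\ge0$ | 0.76 | 3 | 0.659 at $x=1/3$ |

**Sufficient condition.** *In the decoupling prescription, suppose that*

$$
0\le\Delta_i\le2\mu^2,\qquad P\ge1.10,\qquad Q\le1.6 .\tag{21}
$$

*Then there is a first-order EWPT with $\xi>1$ and $73<T_c<135$ GeV. It has no intermediate broken phase, and the Universe is not trapped in the symmetric phase.*

The derivation has four steps.

(i) *The origin is unstable at low temperature.* At $t=0.3$, Eqs. (15) and (18) give $U'(0)\le-0.881+0.8+0.041<0$. The barrier has therefore disappeared by $T=73.8$ GeV, which rules out trapping.

(ii) *The symmetry is restored at high temperature.* Let $r_i=\Delta_i/m_i^2\le\frac23$. Each term of $P$ exceeds the corresponding term of $K$ by the factor $-\ln(1-0.8r_i)/(0.8r_i)<1.43$. Hence $K>0.768$. For $0.3\le t^2\le1$, Eqs. (15) and (19) give

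$$
U'\ge-0.773+2.897t^2-0.149t+0.034x+0.359x^2>0\qquad(0\le x\le1).
$$

For $0.09\le t^2\le0.3$, the same equations give $U'(1)>0.04$.

(iii) *The transition is first order and has one step.* Let $T_c$ be the supremum of the temperatures below $v$ at which $U(x)<U(0)$ for some $x\le1$. Steps (i) and (ii) place it in $0.09\le t^2\le0.3$, and by continuity $U(x)\ge U(0)$ at $T_c$.

The transverse gauge modes contribute a negative $x^{3/2}$ term, so this inequality forces $U'(0)>0$ at $T_c$. The lower minima therefore stay away from the origin as $T\to T_c$. They accumulate at a degenerate minimum $x_c>0$, and $x_c<1$ because $U'(1)>0$.

All bosonic terms in $U''$ increase with $x$. Hence $U'''\ge K-0.0149/t^2>0$ for $t\ge0.3$. The slope $U'$ is then convex, so there is at most one broken minimum.

(iv) *The transition is strong.* Suppose $\xi\le1$, so that $x_c\le t^2\le0.3$. Jensen's inequality and Eq. (13) give $\langle F\rangle\ge F(\frac23x_c)\ge P(1-\frac23t^2)$. With Eq. (16),

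$$
\langle U''\rangle\le0.7275-0.12616\ln t^2-1.10\left(1-\tfrac23t^2\right).
$$

The right side is convex in $t^2$. It equals $-0.0027$ at $t^2=0.09$ and $-0.0006$ at $t^2=0.3$, so it is negative throughout. This contradicts Eq. (10), and hence $\xi>1$.

Conditions (20) and (21) assume no mass degeneracy. We now combine them with the constraints of Section III.

**Mass ordering.** *In any prescription, a strong EWPT requires $m_A>m_H$.*

Suppose $m_A\le m_H$. In both scenarios $m_H\ge m_{H^\pm}\ge580$ GeV. Equation (6) then gives $\mu^2\ge3.125\times10^5$ and $\Delta_i\le\Delta_H\le0.0764\,\mu^2$.

Equations (4) and (5) give $\Delta_A,\Delta_\pm<2\pi v^2$ and $\Delta_H<2.8\pi v^2$. Negative $\Delta_i$ only lower $Q$, so

$$
Q\le\frac{(3\cdot2^2+2.8^2)(\pi v^2)^2}{N}\ln1.0764<0.71 .
$$

The lower bound in Eq. (4) gives $|\Delta_i|/\min(\mu^2,m_i^2)<0.214$, so $R<0.19$. Row 1 of Table II excludes these spectra. From now on $m_A>m_H$, and all $\Delta_i$ are positive.

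The origin of the ordering is Eq. (3). At leading order in $\cot\beta$ the potential along $\Phi_2$ treats $H$ and $A$ symmetrically, but the $hb\bar b$ coupling restricts only $\Delta_H$.

**Scenario A.** *A strong EWPT requires $m_{H^\pm}<800$ GeV in any prescription. It does not occur at all in the decoupling prescription.*

At fixed $\mu$, both $Q$ and $R$ increase with the $\Delta_i$. By Eqs. (4)–(6) it is enough to consider

$$
\Delta_H=\Delta_\pm=\min(\mu^2/19+7412,\ 2\pi v^2),\qquad \Delta_A=1.6\pi v^2+0.6\Delta_H .
$$

On this curve $R$ decreases with $\mu$.

For $\mu^2\le8\times10^5$, the states $H$ and $H^\pm$ contribute less than 0.008 to $Q$. Write $\Delta_A=c_0+c_1\mu^2$, with $c_0=3.09\times10^5$ and $c_1=0.0316$. Using $\ln(1+y)\le y$, the contribution of $A$ decreases with $\mu$ whenever $2c_1m_A^2<c_0$, which holds in this range. It equals 0.954 at $\mu^2=3.125\times10^5$ and 0.626 at $\mu^2=6\times10^5$, both rounded up.

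For $\mu^2\ge8\times10^5$ we use $Q\le(\Delta_A^3+3\Delta_H^3)/(N\mu^2)$. This bound is convex in $\mu^2$ until $\Delta_H$ saturates at $\mu^2\simeq7.08\times10^6$, and it decreases afterwards. Its values at the two ends of the convex range are 0.63 and 0.60.

Equation (6) converts the limits on $m_H$ into limits on $\mu^2$, with the result

$$
\begin{aligned}
m_{H^\pm}\ge580\ {\rm GeV}:&\quad Q<0.97,\quad R<1.06,\\
m_{H^\pm}\ge800\ {\rm GeV}:&\quad Q<0.64,\quad R<0.32 .
\end{aligned}
$$

Rows 3 and 1 of Table II give the two claims. If the flavor bound of Ref. [17] is adopted, Scenario A is closed in every prescription.

This conclusion relies on $|{\rm Re}\,a_0|\le\frac12$, which implies $m_A^2-m_{H^\pm}^2<3.05\times10^5$. The five Scenario A benchmarks of Ref. [9] have $(3.26\text{–}3.57)\times10^5$. With $m_H=m_{H^\pm}$, they can satisfy only the weaker requirement $|a_0|\le1$.

Those benchmarks also provide a check on our conditions. For $\kappa_b=1$ the lightest one, $(m_A,m_{H^\pm})=(849,603)$ GeV, has $P=1.16$ and $Q=1.26$. It satisfies Eq. (21), and it lies where Ref. [9] reports its stronger transitions.

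**Scenario B.** *A strong EWPT requires $m_A<1.9$ TeV in any prescription. In the decoupling prescription, the endpoint of the strong-EWPT region satisfies*

$$
1.45\ {\rm TeV}\le m_A^{\rm max}\le1.55\ {\rm TeV}.\tag{22}
$$

For $m_A\ge1.55$ TeV, Eqs. (4) and (6) give $\mu^2>2.02\times10^6$, $R<0.12$ and

$$
Q\le5.802\,\ln\frac{m_A^2}{m_A^2-2\pi v^2}+\frac{0.055}N\Big[\min(0.05m_A^2+0.45m_h^2,\ 2\pi v^2)\Big]^2 .
$$

The first term decreases with $m_A$ and the second does not. On any interval we can therefore evaluate the first at the lower end and the second at the upper end.

- On $[1.55,1.65]$ TeV and above 1.65 TeV, this gives $Q<1.016$ and $Q<0.99$. Row 2 of Table II applies.
- On $[1.9,2.1]$ TeV and above 2.1 TeV, it gives $Q<0.69$ and $Q<0.64$. Row 1 applies.

The lower limit in Eq. (22) follows from the benchmark points (BMPs) of Table III, all of which satisfy Eq. (21). With $\lambda_1=\lambda_2$ they are bounded from below, have $|\lambda_j|<4\pi$, and have scattering eigenvalues of magnitude below $19.7<8\pi$. The equality $m_A=m_{H^\pm}$ removes the heavy-doublet contribution to the $T$ parameter.

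**Table III.** The $\xi=1$ boundary in Scenario B, for $\kappa_b=1$ in the decoupling prescription. Masses are in GeV. The exclusions follow from rows 2 and 3 of Table II, since $Q$ and $R$ decrease as $m_H$ rises toward $m_A$.

| BMP | $m_A$ | No strong EWPT for $m_H\ge$ | $(Q,R)$ there | $\xi>1$ at $m_H=$ | $(P,Q)$ there | $\lambda_3$ |
|---|---|---|---|---|---|---|
| 1 | 800 | 646 | (0.95, 0.95) | 634 | (1.113, 1.18) | 8.1 |
| 2 | 1000 | 857 | (0.96, 0.42) | 847 | (1.118, 1.16) | 9.6 |
| 3 | 1200 | 1063 | (1.01, 0.24) | 1057 | (1.112, 1.14) | 10.9 |
| 4 | 1450 | 1322 | (1.00, 0.13) | 1316 | (1.117, 1.14) | 12.5 |

The necessary and sufficient conditions thus differ by only 6–12 GeV in $m_H$.

**Wrong-sign branch.** For $\kappa_b=-1$, Eq. (3) gives $\mu^2=m_h^2/2$, the non-decoupling behavior noted in Ref. [21]. Three real fields are at least as heavy as 580 GeV, so $K>4.2$ for $m_A\ge m_h/2$.

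At $T=0$, the average in Eq. (10) taken over $0\le x\le1$ equals $2[U(0)-U(1)]$. The light bosonic logarithms are non-positive there, so

$$
2[U(0)-U(1)]\le1+\tfrac12a_t-\tfrac13K<0 .
$$

The one-loop electroweak vacuum then lies above the symmetric point, and this branch is not viable.

**Dependence on the prescription.** At BMP 4, $\mu/T_c>9$, so the heavy states are essentially absent from the plasma. The barrier comes from the vacuum term $F$. The AE prescription nevertheless adds a ring term for these states,

$$
\delta U'(0)=-\frac{T}{2\pi m_h^2v^2}\Big(\sqrt{\mu^2+\Pi}-\mu\Big)\sum_in_i\Delta_i ,
$$

which has no Boltzmann suppression. With $\Pi\ge(2\lambda_3+\lambda_4)T^2/12$, it is below $-0.28$ at $T=135$ GeV. It cancels about a third of the SM thermal term in Eq. (18).

The failure of high-temperature resummation for heavy fields is known [22]. Its size here suggests an explanation for the low AE endpoint of Ref. [13], although we have not proved that it accounts for the whole difference.

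## V. LHC Probes of a Strong EWPT

In this section we use the decoupling prescription, in which only Scenario B remains.

### A. Higgs self-coupling

At zero momentum, the trilinear coupling normalized to its tree-level SM value is $\kappa_\lambda=1+\frac23U'''(1)$ at $T=0$. The heavy doublet therefore shifts it by $\delta\kappa_\lambda=\frac23K$, which is the standard one-loop result [6,23]. A strong EWPT requires

$$
\delta\kappa_\lambda>0.36\quad(m_{H^\pm}\ge580\ {\rm GeV}),\qquad 
\delta\kappa_\lambda>0.52\quad(m_{H^\pm}\ge800\ {\rm GeV}).\tag{23}
$$

To see this, let $r=\Delta_A/m_A^2$. Since $m_H<m_A$, we have $K\ge3m_A^4r^3/N$ and $Q\le-K\ln(1-r)/r$.

- If $m_A\ge580$ GeV and $K\le0.55$, then $r<0.4948$, $Q<0.76$ and $R<2.9$. Row 4 of Table II excludes this.
- If $m_A\ge800$ GeV and $K\le0.78$, then $r<0.3621$, $Q<0.97$ and $R<1$. Row 3 excludes this.

These bounds do not weaken as the spectrum becomes heavy. Higgs pair production therefore complements direct searches up to the endpoint (22).

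### B. Associated $bbA$ production with $A\to ZH$

The decay $A\to W^\pm H^\mp$ is closed in Scenario B, so the relevant cascade is $A\to ZH$ [7]. The two main widths are [4]

$$
\Gamma_{ZH}=\frac{p_Z^3}{2\pi v^2},\qquad \Gamma_{b\bar b}=\frac{3m_Am_b^2\tan^2\beta}{8\pi v^2},
$$

where $p_Z$ is the $Z$ momentum in the rest frame of $A$. Table IV evaluates them with an effective $m_b=2.6$ GeV.

**Table IV.** Signatures of the BMPs at $\tan\beta=30$. Direct-search limits have not been applied.

| BMP | $\delta\kappa_\lambda$ | $\Gamma_{ZH}$ [GeV] | $\Gamma_{b\bar b}$ [GeV] | ${\rm Br}(A\to ZH)$ |
|---|---|---|---|---|
| 1 | 0.62 | 5.0 | 9.6 | 0.34 |
| 2 | 0.66 | 3.8 | 12.0 | 0.24 |
| 3 | 0.67 | 2.9 | 14.4 | 0.17 |
| 4 | 0.69 | 2.2 | 17.4 | 0.11 |

Because $\sigma(bbA)\propto\tan^2\beta$, the product $\sigma\times{\rm Br}(A\to ZH)$ increases with $\tan\beta$. A search that excludes a spectrum at $\tan\beta=30$ therefore excludes it at larger values too, as long as $A$ remains narrow.

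The ATLAS search for $A\to ZH\to\ell\ell b\bar b$ [24] reaches $m_H\simeq650$ GeV at $\tan\beta=20$, so it already probes the vicinity of BMP 1. It stops, however, at $m_A=800$ GeV. Equation (22) shows that covering the strong-EWPT region requires extending such searches to about 1.55 TeV.

## VI. Conclusions and Outlook

We have derived necessary and sufficient conditions for a strong EWPT in the flipped 2HDM at large $\tan\beta$. They rest on the sum rule (10), from which the Higgs thermal mass cancels, and on the fact that Debye screening can only raise the curvature $U''$.

In any prescription, the hierarchy $m_A>m_H$ follows from the near-SM $hb\bar b$ coupling, Scenario A ends below $m_{H^\pm}=800$ GeV, and Scenario B ends below 1.9 TeV. In the decoupling prescription, Scenario A disappears and Scenario B ends at $1.50\pm0.05$ TeV, well beyond the range of Ref. [9]. The signatures of this region are $A\to ZH$ and an enhanced Higgs self-coupling.

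These results have the following limits.

- The interval (22) is the gap between our two bounds, and it does not include higher-order corrections. Near the endpoint $\lambda_3$ approaches $4\pi$, where two-loop effects are expected to be substantial [11,25].
- The existence statement is proved only in the decoupling prescription.
- The mass limits assume exact degeneracy of $H^\pm$ with $H$ or $A$, and $0.9\le\kappa_b\le1$. Other spectra can be tested directly with Eqs. (20) and (21).
- We work at leading order in $\cot\beta$. As an estimate of the error, the tree-level correction $-m_{12}^4\phi^2/[2m_H^2(x)]$ shifts $K$ by $-12\cot^2\beta\,\mu^2\Delta_H^2/(m_h^2m_H^4)$. Its magnitude is below 0.01 for $\tan\beta\ge30$ and $\mu\le2$ TeV.
- We have performed no event simulation and quote no collider significances.

The sum rule itself holds at any loop order, so two-loop terms can be included by bounding their contribution to $\langle U''\rangle$. That extension, and a detector-level study of $bbA$ production with $A\to ZH$ above 800 GeV, are the natural next steps.
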